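\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proofclaim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\fr}{\mathsf f}
\newcommand{\sR}{\mathsf s}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title{JT boundary algebras for arbitrary matter}
\author{Claude}
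\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct the boundary algebras of Jackiw--Teitelboim gravity coupled
to a general quantum field theory on $\mathrm{AdS}_2$. The matter enters
only through a positive-energy representation of
$\widetilde{\mathrm{SL}}(2,\R)$ and a wedge algebra with the
Bisognano--Wichmann property. It need not be free, and it need not have
point fields. We prove that the two boundary algebras are type
$\mathrm{II}_\infty$ factors, each the commutant of the other, whose
trace has the Schwarzian density of states. The boundary Hamiltonian
generates a maximal injective subalgebra, so the factors are never
hyperfinite. They are full if the matter has an energy gap. When there
are enough point fields, their heat regularizations generate the same
factors. Our generators are explicit bounded operators attached to ideal
hyperbolic triangles, and left--right commutation is the flip of a
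diagonal in an ideal quadrilateral.
\end{abstract}

\section{Introduction}

Coupling a quantum field theory on $\mathrm{AdS}_2$ to
Jackiw--Teitelboim (JT) gravity adds one degree of freedom, the length
of the geodesic between the two boundaries. Penington and Witten
\cite{PW} and Kolchmeyer \cite{K} argued that the observables of the two
boundaries then form type $\mathrm{II}_\infty$ factors which are mutual
commutants. This underlies the algebraic definition of black hole entropy
at finite gravitational coupling. Their arguments are meant for any
matter theory, and rely on Euclidean path integrals or the operator
product expansion.

Xu \cite{Xu} gave a complete proof for free bosons with weights greater
than one half, and discovered that these factors are nonhyperfinite.
His proof depends on Wick's formula and on estimates in Fock space.
He also showed that his generators, the heat-regularized point fields,
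become unbounded at smaller weights. To our knowledge, no interacting
theory has been treated rigorously.

We prove the statement of \cite{PW,K} for every matter theory satisfying
the standard algebraic axioms below, and we show that the factors are
nonhyperfinite in all cases. The main step is to dress the bounded
observables of a wedge, using their modular group, in place of point
fields.

\subsection*{Main results}
The group $G=\widetilde{\mathrm{SL}}(2,\R)$ acts on the right boundary
of $\mathrm{AdS}_2$, the universal cover of the projective line.
Let $t$ be a Poincar\'e time coordinate there. In a unitary
representation $U$ of $G$, let $e^{iuQ}$, $e^{iuP}$ and $e^{iuK}$
represent $t\mapsto t+u$, $t\mapsto e^ut$ and $t\mapsto t/(1-ut)$.
Put $H_m=(Q+K)/2$ and $B=(Q-K)/2$. The boost $B$ preserves the interval
$(-1,1)$, which is the boundary of the right wedge.

\begin{definition}\label{def:matter}
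A \emph{matter theory} consists of a strongly continuous unitary
representation $U$ of $G$ on a separable Hilbert space $\F$, a unit
vector $\Omega$, and a von Neumann algebra $\A\ne\mathbb C1$ on $\F$,
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $H_m\ge0$, and the invariant vectors are the multiples of $\Omega$.
\item $U(g)\A U(g)^*\subset\A$ whenever $g$ maps $(-1,1)$ into itself.
\item $\Omega$ is cyclic and separating for $\A$. The modular operator
is $e^{-2\pi B}$, and the modular conjugation $\Theta$ satisfies
$\Theta Q\Theta=K$ and $\Theta P\Theta=P$.
\end{enumerate}
It is \emph{gapped} if $0$ is isolated in the spectrum of $H_m$.
\end{definition}

Every nontrivial local M\"obius covariant net on the circle is a gapped
matter theory \cite{BGL,GF}. It describes a conformal field theory on
the strip, which is conformal to $\mathrm{AdS}_2$. This covers the
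unitary minimal models and the Wess--Zumino--Witten models. Further
examples are the nonlocal extensions describing other boundary
conditions \cite{LR,Gui}, and free fields of arbitrary positive weights
\cite{BGL2}. See \cite{BS} for a derivation of such axioms from
stability of the vacuum.

The canonical Hilbert space and Hamiltonians of \cite{PW,K}, in the
conventions of \cite{Xu}, are $\Hh=L^2(\R_x;\F)$ and
$H_{R,L}=A_{R,L}/(2\phi_b)$, where $\phi_b>0$, $k=-i\partial_x$, and
\begin{equation}\label{eq:ham}
 A_R=\tfrac12(k-P/2)^2+Qe^{-x/2}+2e^{-x},\qquad
 A_L=\tfrac12(k+P/2)^2+Ke^{-x/2}+2e^{-x}
\end{equation}
as form sums. They are exchanged by $(J\psi)(x)=\Theta\psi(x)$.

For lengths $x,y,z\in\R$, we always write $X=e^{x/2}$, $Y=e^{y/2}$,
$Z=e^{z/2}$, and
\[
 I(x,y,z)=\frac12\exp\Bigl(-2\,\frac{X^2+Y^2+Z^2}{XYZ}\Bigr),\qquad
 \kappa=\frac{Z}{X^2+Y^2},\qquad \varphi=2\arctan\frac YX.
\]
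Section~\ref{sub:smooth} defines a weakly dense $*$-algebra
$\A_0\subset\A$ on which $a^{[w]}=e^{-wB}ae^{wB}$ is entire in $w$.
For $a\in\A_0$, put
\begin{equation}\label{eq:triangle}
\begin{aligned}
 m^R_{X,Y,Z}(a)&=(X\kappa)^{iP}e^{-(Y/X)Q}\,a^{[-\varphi]}\,
                 e^{-(X/Y)Q}(Y\kappa)^{-iP},\\
 (R_z(a)\psi)(x)&=\int_\R I(x,y,z)\,m^R_{X,Y,Z}(a)\psi(y)\,dy.
\end{aligned}
\end{equation}
The boundary algebras are
\[
 M_R=\{R_z(a):z\in\R,\ a\in\A_0\}'',\qquad M_L=JM_RJ.
\]
Let $\Cc$ be the algebra of bounded Borel functions of $H_R$. Put
$E(s)=s^2/(4\phi_b)$ and $d\mu(s)=\pi^{-2}s\sinh(2\pi s)\,ds$ for $s>0$,
and let $\xi_\beta$ be the Hartle--Hawking vector \eqref{eq:HH}.

\begin{theorem}\label{thm:main}
The following statements hold for every matter theory.
\begin{enumerate}[label=(\arabic*)]
\item The operators $R_z(a)$ are bounded, $\Cc\subset M_R$, and
$M_R'=M_L$.
\item $M_R$ has a faithful normal semifinite trace $\tau$ for which
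$\Hh=L^2(M_R,\tau)$. For Borel $g\ge0$ and $T\in(M_R)_+$,
\[
 \tau(g(H_R))=\int_0^\infty g(E(s))\,d\mu(s),\qquad
 \tau(T)=\lim_{\beta\downarrow0}\langle\xi_\beta,T\xi_\beta\rangle.
\]
\item $M_R$ and $M_L$ are factors of type $\mathrm{II}_\infty$.
\item $\Cc$ is a maximal injective von Neumann subalgebra of $M_R$.
Hence neither $M_R$ nor any of its nonzero corners is hyperfinite.
\item If the matter theory is gapped, then $M_R$ is full.
\end{enumerate}
\end{theorem}

Thus adjoining to the Hamiltonian any boundary observable which is not
a function of it already gives a nonhyperfinite algebra.

The next theorem identifies $M_R$ with the algebra of \cite{PW,K} when
the matter has point fields. Primary fields $O$, their dressings $O_R$,
and complete families are defined in Section~\ref{sec:fields}.
Completeness is the state--operator correspondence.

\begin{theorem}\label{thm:fields}
Let $O$ be a primary field of any weight $d>0$, and let
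$\beta,\beta'>0$. The form $e^{-\beta H_R}O_Re^{-\beta'H_R}$ is given by
a closed operator affiliated with $M_R$ and square integrable for
$\tau$. For a complete family of primaries, these operators and $H_R$
generate $M_R$. In particular, for free bosons with weights greater than
one half, $M_R$ is the algebra of \cite{Xu}.
\end{theorem}

We do not determine the isomorphism class of $M_R$, nor do we extend the
high energy limit of \cite{Xu} to general matter.

\subsection*{Notation}
Inner products are linear in the second variable. We write
$\omega=\langle\Omega,\cdot\,\Omega\rangle$ and
$\delta_u(c)=u^{iP}cu^{-iP}$, so that $\delta_u(Q)=uQ$ and
$\delta_u(K)=K/u$. The vacuum sector is $\Hh_0=L^2(\R)\otimes\Omega$.
The Fr\'echet space $\F^\infty$ of smooth vectors has norms
$\|\xi\|_n=\|(1+H_m)^n\xi\|$.

\subsection*{Proof outline}
The operator $R_z(a)$ glues an ideal triangle to the spatial geodesic.
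Its incoming and outgoing sides have renormalized lengths $y$ and $x$,
and its third side carries the state $a\Omega$. The weight $I$ is the
triangle amplitude of pure JT gravity \cite{Yang}, and $X,Y,Z$ are
Penner's lambda lengths \cite{Pe}. Imaginary modular flow rotates $a$
about the midpoint of the third side until it lies on a time slice of
$Q$. All other factors are then contractions, which gives boundedness.

The two orders of a left and a right operator correspond to the two
triangulations of a quadrilateral. In either one we can rotate both
insertions onto the geodesic through their midpoints. There they lie in
opposite wedges and commute. As in \cite{Xu}, a Hilbert algebra then
yields the trace and the commutant.

For (4) and (5) we use representations of $B(\Hh)$ which are normal on
$M_R$ and in which the matter momentum seen from the boundary vanishes.
Normality forces the matter to look like the vacuum at short distances,
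so a small triangle operator must create momentum. A larger injective
subalgebra, or a central sequence, would prevent this. The use of central
states to prove maximal injectivity is due to Boutonnet and Carderi
\cite{BC}.

\section{Preliminaries}

On $\Omega^\perp$, the representation $U$ is a direct integral of
lowest-weight representations. Hence $Q,K\ge0$, and $Q$ and $P$ have
absolutely continuous spectrum on $\Omega^\perp$. For $a\in\A$ and
$u\le1$ we have $\delta_u(a)\in\A$. Since $\Omega$ is separating and
$\delta_u(a)\Omega=u^{iP}a\Omega$, it follows that
\begin{equation}\label{eq:shrink}
 \delta_u(a)\longrightarrow\omega(a)1\quad\text{weakly as }u\downarrow0.
\end{equation}

\subsection{Smooth and entire observables}\label{sub:smooth}
Call $c\in B(\F)$ \emph{smooth} if $g\mapsto U(g)cU(g)^*$ is $C^\infty$
in norm. Such an operator is bounded for each norm $\|\cdot\|_n$.
Let $\A_0$ consist of those $a\in\A$ for which
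$iu\mapsto e^{-iuB}ae^{iuB}$ has an entire extension $a^{[w]}$ and
$(g,w)\mapsto U(g)a^{[w]}U(g)^*$ is $C^\infty$ in norm.
This is a $*$-algebra, stable under $a\mapsto a^{[w]}$, and
$\omega(a^{[w]})=\omega(a)$. Put $\B_0=\Theta\A_0\Theta\subset\A'$.

\begin{lemma}\label{lem:smooth}
The algebra $\A_0$ is weakly dense in $\A$, and its norm closure contains
every smooth element of $\A$. For $a\in\A_0$, the element
$a^\dagger=(a^*)^{[\pi]}$ satisfies $a^\dagger\Omega=\Theta a\Omega$.
In particular $\B_0\Omega=\A_0\Omega$.
\end{lemma}
\begin{proof}
Let $a\in\A$ and $u<1$. By (b), averaging $\delta_u(a)$ against a test
function supported near the identity of $G$ gives a smooth element of
$\A$. These elements approximate $a$ weakly. If $a$ is smooth, the Lie
derivatives of $e^{-iuB}ae^{iuB}$ grow at most exponentially in $u$.
Its Gaussian averages in $u$ therefore lie in $\A_0$, and they converge
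to $a$ in norm as the width tends to zero. The remaining assertion is
Tomita's identity $e^{-\pi B}a^*\Omega=\Theta a\Omega$.
\end{proof}

\subsection{The contraction semigroup}
Let $S\subset\mathrm{SL}(2,\R)$ be the semigroup of matrices with
nonnegative entries, and $S^\circ$ the set of those with positive
entries. Put
\[
 n_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
 \bar n_c=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
 d_u=\begin{pmatrix}u^{1/2}&0\\0&u^{-1/2}\end{pmatrix},\quad
 r_\vartheta=\begin{pmatrix}\cos\frac\vartheta2&\sin\frac\vartheta2\\
 -\sin\frac\vartheta2&\cos\frac\vartheta2\end{pmatrix}.
\]
Each $g\in S$ is uniquely $\bar n_cd_un_b$ with $b,c\ge0$. Define
$\U(g)=e^{-cK}u^{iP}e^{-bQ}$. The following facts are well known;
see \cite{LM} and \cite[Section 6.1]{Xu}.

\begin{lemma}\label{lem:semigroup}
The map $\U$ is a strongly continuous representation of $S$ by
contractions. For $g\in S^\circ$, $\U(g)$ maps $\F$ continuously into
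$\F^\infty$ and is norm differentiable in $g$. At $\vartheta=0$,
\[
 \partial_\vartheta\U(r_\vartheta g)=-B\U(g),\qquad
 \partial_\vartheta\U(gr_\vartheta)=-\U(g)B\quad\text{on }\F^\infty.
\]
\end{lemma}
\begin{proof}
Multiplicativity reduces to
\[
 e^{-bQ}e^{-cK}=e^{-cK/(1+bc)}(1+bc)^{2iP}e^{-bQ/(1+bc)}.
\]
Replace $(b,c)$ by $(bw,c/w)$. Both sides are holomorphic for
$\operatorname{Re}w>0$ and strongly continuous up to imaginary $w\ne0$.
There they agree by the Gauss decomposition in $G$, so they agree at
$w=1$.

Let $h_v=\exp\bigl(\frac v2\left(\begin{smallmatrix}0&1\\1&0
\end{smallmatrix}\right)\bigr)$. Comparing generators on $\F^\infty$
gives $\U(h_v)=e^{-vH_m}$. Every $g\in S^\circ$ is $d_uh_vd_{u'}$, with
$v>0$ and parameters smooth in $g$. This gives the smoothing property
and differentiability. The derivatives in the directions $n_b$ and
$\bar n_c$ are given by $-Q$ and $-K$, and the tangent of $r_\vartheta$
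is half the difference of these directions.
\end{proof}

\subsection{The Hamiltonians}
Put $k_R=k-P/2$, $q_R=Q/X$, $W=q_R+2e^{-x}$ and $T_u=e^{iuk_R}$.
Their left analogues are $k_L=k+P/2$, $q_L=K/X$ and $W_L=q_L+2e^{-x}$.
Since $(T_u\psi)(x)=e^{-iuP/2}\psi(x+u)$,
\begin{equation}\label{eq:scaling}
 T_uq_RT_u^*=e^{-u}q_R,\qquad T_ue^{-x}T_u^*=e^{-u}e^{-x},\qquad
 T_uq_LT_u^*=q_L.
\end{equation}
Apply the unitary $X^{-iP}$ and then translate $x$ by $\log((Q+2)/2)$.
This gives a unitary equivalence
\begin{equation}\label{eq:liouville}
 (k_R,\ W,\ A_R,\ XQ)\cong
 (k\otimes1,\ 2e^{-x}\otimes1,\ L_0\otimes1,\ 1\otimes Q),
 \qquad L_0=\tfrac12k^2+2e^{-x}.
\end{equation}
Let $\zeta_s(x)=2K_{2is}(4/X)$, where $K_\nu$ is the Macdonald function.
Then $|\zeta_s|\le\zeta_0$ and $\zeta_0(x)=O(1+|x|)$.
The Kontorovich--Lebedev transform $\widehat f(s)=\int f\zeta_s\,dx$
is unitary from $L^2(dx)$ onto $L^2(\mu)$ and takes $L_0$ to $s^2/2$
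\cite[Section 7.1]{Xu}. We put $\sR=(2A_R)^{1/2}$,
$\sR_L=(2A_L)^{1/2}$, and
\begin{equation}\label{eq:HH}
 \xi_\beta=f_\beta\otimes\Omega,\qquad
 f_\beta(x)=\int_0^\infty e^{-\beta E(s)}\zeta_s(x)\,d\mu(s).
\end{equation}

\section{The triangle operators}

For $b\in\B_0$, the reflected operator $L_z(b)=JR_z(\Theta b\Theta)J$
has kernel $I(x,y,z)m^L_{X,Y,Z}(b)$, where
\[
 m^L_{X,Y,Z}(b)=(X\kappa)^{-iP}e^{-(Y/X)K}\,b^{[\varphi]}\,
                e^{-(X/Y)K}(Y\kappa)^{iP}.
\]
Let $\E$ be the space of continuous functions on $\R$ which decay faster
than every exponential. The algebraic tensor product
$\D=\E\odot\A_0\Omega=\E\odot\B_0\Omega$ is dense in $\Hh$ and
$J$-invariant. Define linear maps on $\D$ by
\[
 R(f\otimes a\Omega)=\int f(z)R_z(a)\,dz,\qquad
 L(f\otimes b\Omega)=\int f(z)L_z(b)\,dz.
\]
They satisfy $L(\Psi)=JR(J\Psi)J$.

\begin{proposition}\label{prop:bounded}
We have $\|R_z(a)\|\le\zeta_0(z)\sup_{0\le\vartheta\le\pi}
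\|a^{[-\vartheta]}\|$. The operators $R(\Psi)$ generate $M_R$ and
satisfy $R(\Psi)^*=R(J\Psi)$. Moreover,
$R(f\otimes\Omega)=\widehat f(\sR)$, $\xi_\beta\in\D$, and
$R(\xi_\beta)=e^{-\beta H_R}$.
\end{proposition}
\begin{proof}
With $t=x-y$,
\begin{equation}\label{eq:Isplit}
 I(x,y,z)=\tfrac12e^{-4\cosh(t/2)/Z}\,e^{-2Z/(XY)},\qquad
 \int_\R\tfrac12e^{-4\cosh(t/2)/Z}\,dt=\zeta_0(z).
\end{equation}
Young's inequality gives the bound. By dominated convergence, $R_z(a)$
is weakly continuous in $z$, so the $R(\Psi)$ generate $M_R$.
Exchanging $X$ and $Y$ replaces $\varphi$ by $\pi-\varphi$, and
$(a^{[\varphi-\pi]})^*=(a^\dagger)^{[-\varphi]}$. Hence
$R_z(a)^*=R_z(a^\dagger)$, which is the adjoint formula.

Macdonald's product formula \cite[10.32.18]{DLMF} reads
$\int I(x,y,z)\zeta_s(y)\,dy=\zeta_s(x)\zeta_s(z)$. Thus
$I(\cdot,\cdot,z)$ is the kernel of the function $\zeta_s(z)$ of
$s=(2L_0)^{1/2}$. Next,
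$m^R_{X,Y,Z}(1)=X^{iP}e^{-QZ/(XY)}Y^{-iP}$, and
\[
 I(x,y,z)e^{-qZ/(XY)}=I(x-l,y-l,z),\qquad l=\log((q+2)/2).
\]
So \eqref{eq:liouville} gives $R_z(1)=\zeta_{\sR}(z)$ and
$R(f\otimes\Omega)=\widehat f(\sR)$.

It remains to see that $f_\beta\in\E$. At $-\infty$, use
$|f_\beta|\le C\zeta_0$. At $+\infty$, express $K_{2is}$ through the
Bessel functions $I_{\pm2is}$ to obtain
$f_\beta(x)=(\pi i)^{-1}\int_\R se^{-\beta E(s)}I_{-2is}(4/X)\,ds$.
Moving the contour to $\operatorname{Im}s=N$ gives $O(e^{-Nx})$.
\end{proof}

\section{Left--right commutation}

\subsection{Frames}
Write $[v,w]=\det(v,w)$ for $v,w\in\R^2$. A decorated ideal
quadrilateral is given by vectors $v_0,\dots,v_3$ with
$\lambda_{ij}=[v_i,v_j]>0$ for $i<j$. The only constraint on these six
numbers is the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
 \lambda_{02}\lambda_{13}
 =\lambda_{01}\lambda_{23}+\lambda_{03}\lambda_{12}.
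\end{equation}
The frame $\fr_{ij}=\lambda_{ij}^{-1/2}(v_i,v_j)\in\mathrm{SL}(2,\R)$
represents the geodesic $ij$ with its midpoint. Right multiplication by
$r_\vartheta$ rotates it about that point. For two frames,
$\mathsf p^{-1}\mathsf q\in S^\circ$ exactly when the columns of
$\mathsf q$ lie in the open cone spanned by those of $\mathsf p$.

For $i<j<k$, abbreviate
\[
 m^R_{ijk}=m^R_{\lambda_{ik},\lambda_{ij},\lambda_{jk}},\qquad
 m^L_{ijk}=m^L_{\lambda_{ik},\lambda_{jk},\lambda_{ij}}.
\]
Use $\lambda_{ik}v_j=\lambda_{jk}v_i+\lambda_{ij}v_k$, taking $(X,Y,Z)$
to be the subscripts of $m^R$ in the first line below and those of $m^L$
in the second. Direct multiplication gives
\begin{equation}\label{eq:matrices}
\begin{aligned}
 \fr_{ik}^{-1}\fr_{jk}r_\varphi&=d_{X\kappa}n_{Y/X},&
 (\fr_{jk}r_\varphi)^{-1}\fr_{ij}&=n_{X/Y}d_{1/(Y\kappa)},\\
 \fr_{ik}^{-1}\fr_{ij}r_{-\varphi}&=d_{1/(X\kappa)}\bar n_{Y/X},&
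 (\fr_{ij}r_{-\varphi})^{-1}\fr_{jk}&=\bar n_{X/Y}d_{Y\kappa}.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{eq:frames}
\begin{aligned}
 m^R_{ijk}(a)&=\U(\fr_{ik}^{-1}\fr_{jk}r_\varphi)\,a^{[-\varphi]}\,
               \U(r_{-\varphi}\fr_{jk}^{-1}\fr_{ij}),\\
 m^L_{ijk}(b)&=\U(\fr_{ik}^{-1}\fr_{ij}r_{-\varphi})\,b^{[\varphi]}\,
               \U(r_{\varphi}\fr_{ij}^{-1}\fr_{jk}).
\end{aligned}
\end{equation}

\subsection{The flip identity}

\begin{proposition}\label{prop:flip}
For $a\in\A_0$ and $b\in\B_0$,
\begin{equation}\label{eq:flip}
 m^R_{023}(a)\,m^L_{012}(b)=m^L_{013}(b)\,m^R_{123}(a).
\end{equation}
\end{proposition}

We first show that the insertions can be rotated. Related identities
between modular operators and contraction semigroups appear in
\cite{BDL}.

\begin{proofclaim}[Rotation]\label{clm:rotation}
Let $c,c'\in\A_0\cup\B_0$, $g,g'\in S^\circ$, $u>0$ and
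$|\vartheta|,|\vartheta'|<\pi$. Suppose that $gr_\vartheta$ and
$r_{-\vartheta'}g'$ lie in $S$, and that
$r_{-\vartheta}d_ur_{\vartheta'}\in S^\circ$. Then
\[
 \U(gr_\vartheta)\,c^{[-\vartheta]}\,
 \U(r_{-\vartheta}d_ur_{\vartheta'})\,(c')^{[-\vartheta']}\,
 \U(r_{-\vartheta'}g')=\U(g)\,c\,u^{iP}c'\,\U(g').
\]
\end{proofclaim}
\begin{proof}
Deform the angles by multiplying $\tan(\vartheta/2)$ and
$\tan(\vartheta'/2)$ by $\sigma\in[0,1]$. Up to positive scalars, the
two outer matrices are affine in $\sigma$. They therefore lie in
$S^\circ$ for $\sigma<1$. The off-diagonal entries of the middle matrix
are, up to a positive scalar, $\sigma$ times their values at $\sigma=1$.
Its diagonal entries thus have product at least one, and stay positive
by continuity. So all three matrices lie in $S^\circ$ for $0<\sigma<1$.

By Lemma~\ref{lem:semigroup}, differentiating the left side in
$\vartheta$ replaces $\tilde c=c^{[-\vartheta]}$ by
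$-B\tilde c+[B,\tilde c]+\tilde cB=0$, acting on smooth vectors.
The same holds for $\vartheta'$. The left side is therefore constant for
$0<\sigma<1$, and strong continuity includes the endpoints.
\end{proof}

\begin{proofclaim}[The common geodesic]\label{clm:geodesic}
There are $\alpha,\alpha'\in(0,\pi)$ and $\ell>1$ such that
$\mathsf a=\fr_{23}r_\alpha$ and $\mathsf b=\fr_{01}r_{-\alpha'}$
satisfy $\mathsf b=\mathsf a d_\ell$. For
$\mathsf p=\mathsf a,\mathsf b$, both $\fr_{03}^{-1}\mathsf p$ and
$\mathsf p^{-1}\fr_{12}$ lie in $S^\circ$.
\end{proofclaim}
\begin{proof}
Define $j,j'\in\mathrm{SL}(2,\R)$ by $jv_2=v_3$, $jv_3=-v_2$ and
$j'v_0=v_1$, $j'v_1=-v_0$. Let $\Gamma(v,w)$ denote the open cone
spanned by $v,w$. Since $v_0,v_1\in\Gamma(-v_3,v_2)$, their images under
$j$ lie in $\Gamma(v_2,v_3)\subset\Gamma(v_1,-v_0)=j'\Gamma(v_0,v_1)$.
Thus $(j')^{-1}j$ has positive entries in the basis $v_0,v_1$. It has a
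Perron eigenvector $p\in\Gamma(v_0,v_1)$, and the eigenvalue $\ell$
exceeds one because the determinant is one.

Put $p'=j'p=\ell^{-1}jp\in\Gamma(v_2,v_3)$, and normalize $[p,p']=1$.
The frames $\fr_{01}r_{-\alpha'}$ with $0<\alpha'<\pi$ are the frames
$(v,j'v)$ with $v\in\Gamma(v_0,v_1)$. The frames $\fr_{23}r_\alpha$ with
$0<\alpha<\pi$ are the frames $(v,jv)$ with $jv\in\Gamma(v_2,v_3)$.
We may therefore take $\mathsf b=(p,p')$ and
$\mathsf a=(\ell^{-1/2}p,\ell^{1/2}p')$. The last assertion holds
because $v_0,p,v_1,v_2,p',v_3$ occur in this order within a half-plane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
Write the left side of \eqref{eq:flip} by \eqref{eq:frames}, with angles
$\varphi$ and $\varphi'$ in its two factors. By \eqref{eq:matrices}, the
matrix between the insertions has the form $n_vd_u\bar n_{v'}$ with
$v,v'>0$, so it lies in $S^\circ$. Apply Claim~\ref{clm:rotation} with
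$c=a^{[-\alpha]}$, $c'=b^{[\alpha']}$, $\vartheta=\varphi-\alpha$ and
$\vartheta'=\alpha'-\varphi'$. The left side becomes
\[
 \U(\fr_{03}^{-1}\mathsf a)\,a^{[-\alpha]}\ell^{iP}b^{[\alpha']}\,
 \U(\mathsf b^{-1}\fr_{12})
 =\U(\fr_{03}^{-1}\mathsf b)\,\delta_{1/\ell}(a^{[-\alpha]})\,
 b^{[\alpha']}\,\U(\mathsf b^{-1}\fr_{12}).
\]
In the same way, the right side becomes
\[
 \U(\fr_{03}^{-1}\mathsf b)\,b^{[\alpha']}\ell^{-iP}a^{[-\alpha]}\,
 \U(\mathsf a^{-1}\fr_{12})
 =\U(\fr_{03}^{-1}\mathsf b)\,b^{[\alpha']}\,
 \delta_{1/\ell}(a^{[-\alpha]})\,\U(\mathsf b^{-1}\fr_{12}).
\]
These agree, since $\delta_{1/\ell}(\A)\subset\A$ and
$b^{[\alpha']}\in\A'$.
\end{proof}

\subsection{Commutation of the triangle operators}

\begin{proposition}\label{prop:commute}
For $\Psi,\Phi\in\D$,
\begin{equation}\label{eq:commute}
 R(\Psi)L(\Phi)=L(\Phi)R(\Psi),\qquad R(\Psi)\Phi=L(\Phi)\Psi.
\end{equation}
\end{proposition}
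\begin{proof}
Fix $\lambda_{03}=X$, $\lambda_{12}=Y$, $\lambda_{23}=Z$ and
$\lambda_{01}=e^{z'/2}$. Let $I_{ijk}$ be the weight $I$ of the triangle
$ijk$. The kernels of $R_z(a)L_{z'}(b)$ and $L_{z'}(b)R_z(a)$ at
$(x,y)$ are
\[
 2\int I_{023}I_{012}\,m^R_{023}(a)m^L_{012}(b)\,
   \frac{d\lambda_{02}}{\lambda_{02}},\qquad
 2\int I_{013}I_{123}\,m^L_{013}(b)m^R_{123}(a)\,
   \frac{d\lambda_{13}}{\lambda_{13}}.
\]
The substitution \eqref{eq:ptolemy} identifies the measures. Under it,
both $I_{023}I_{012}$ and $I_{013}I_{123}$ equal
\[
 \frac14\exp\Bigl(-2\,
 \frac{\lambda_{02}(\lambda_{01}\lambda_{12}+\lambda_{23}\lambda_{03})
      +\lambda_{13}(\lambda_{01}\lambda_{03}+\lambda_{12}\lambda_{23})}
      {\lambda_{01}\lambda_{12}\lambda_{23}\lambda_{03}}\Bigr).
\]
Proposition~\ref{prop:flip} now gives the first identity.

For the second, apply \eqref{eq:flip} to $\Omega$ with
$v_2=v_1+\eps v_3$, and let $\eps\downarrow0$. In $m^L_{012}$ and
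$m^R_{123}$ we have $Y/X\to0$, $\varphi\to0$ and $X\kappa\to1$.
Thus $m^L_{012}(b)\Omega\to b\Omega$ and
$m^R_{123}(a)\Omega\to a\Omega$. This proves
\[
 m^R_{X,Y,Z}(a)\,b\Omega=m^L_{X,Z,Y}(b)\,a\Omega
 \qquad(X,Y,Z>0).
\]
Integrate against $I(x,y,z)f(z)f'(y)\,dy\,dz$, where
$\Psi=f\otimes a\Omega$ and $\Phi=f'\otimes b\Omega$.
\end{proof}

\section{The trace and factoriality}

From now on we write $M=M_R$.

\subsection{The Hilbert algebra}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $\mathfrak R$ be the nonunital $*$-algebra generated by $R(\D)$.
For $T=R(\Psi_1)\cdots R(\Psi_n)$, put
$\Lambda(T)=R(\Psi_1)\cdots R(\Psi_{n-1})\Psi_n$. By \eqref{eq:commute},
\begin{equation}\label{eq:Lambda}
 T\Phi=L(\Phi)\Lambda(T)\qquad(\Phi\in\D).
\end{equation}
Taking $\Phi=\xi_\beta$ gives
$\Lambda(T)=\lim_{\beta\downarrow0}T\xi_\beta$. So $\Lambda$ is a
well-defined linear map on $\mathfrak R$, with
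$\Lambda(TT')=T\Lambda(T')$. It is injective by \eqref{eq:Lambda}, and
its range contains $\D$.

The identity $J\Lambda(T)=\Lambda(T^*)$ holds for $T\in R(\D)$.
If it holds for $T$, then
\[
 J\Lambda(TR(\Phi))=JL(\Phi)\Lambda(T)=R(\Phi)^*\Lambda(T^*)
 =\Lambda((TR(\Phi))^*).
\]
It therefore holds on $\mathfrak R$. Products are total because
$e^{-\beta H_R}\in\mathfrak R$. Thus $\Lambda(\mathfrak R)$ is a Hilbert
algebra with involution $J$ and left von Neumann algebra $M$.
The commutation and trace theorems \cite[Part I, Chapters 5--6]{Di} give
$M'=JMJ$, and a faithful normal semifinite trace with
$\tau(T^*T)=\|\Lambda(T)\|^2$ and $L^2(M,\tau)=\Hh$.

The vector $\xi_\beta$ represents $e^{-\beta H_R}$. Hence
$\tau(e^{-2\beta H_R})=\int e^{-2\beta E(s)}\,d\mu(s)$, and uniqueness
of Laplace transforms gives the first trace formula. For $T\ge0$, the
numbers $\langle\xi_\beta,T\xi_\beta\rangle
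=\tau(T^{1/2}e^{-2\beta H_R}T^{1/2})$ increase to $\tau(T)$.
\end{proof}

The vectors $\xi_\beta$ are total in $\Hh_0$, so
$L^2(\Cc,\tau)=\Hh_0$. Since $\tau$ is semifinite on $\Cc$, every von
Neumann algebra $N$ with $\Cc\subset N\subset M$ has a trace-preserving
expectation $\mathsf E_N$ and is determined by $L^2(N)$.

\subsection{A virial inequality}
The next estimate is the integrated form of the commutator
$i[A_R-A_L,k_R]=q_R$. Commutators of this kind are computed in
\cite{HW}.

\begin{lemma}\label{lem:virial}
For $\psi\in D(A_R)\cap D(A_L)$,
\[
 \|q_R^{1/2}\psi\|^2\le2\|k_R\psi\|\,\|(A_R-A_L)\psi\|.
\]
The same holds with $R$ and $L$ exchanged.
\end{lemma}
\begin{proof}
The unitary $T_u$ commutes with $k_R$, $k_L$ and $q_L$, and it preserves
the form domains of $A_R$ and $A_L$. Put $\psi'=(A_R-A_L)\psi$.
Evaluate the left side below by the two forms and use
\eqref{eq:scaling}. The terms containing $2e^{-x}$ cancel, leaving
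\[
 \langle\psi',T_u\psi\rangle-\langle T_{-u}\psi,\psi'\rangle
 =2\sinh(u/2)\,\langle q_R^{1/2}\psi,T_uq_R^{1/2}\psi\rangle.
\]
Divide by $u$ and let $u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $T\in\Cc'\cap M$, and let $\xi\in\Hh_0$ have bounded energy.
Since $A_R\xi=A_L\xi$, also $A_RT\xi=A_LT\xi$. Lemma~\ref{lem:virial}
gives $T\xi\in\ker q_R=\Hh_0$. Thus $T$ and $\mathsf E_{\Cc}(T)$ agree
on the separating subspace $\Hh_0$, and $\Cc$ is maximal abelian.

A central element $T$ is therefore a function $g(A_R)$ and, by
reflection, a function of $A_L$. By \eqref{eq:liouville} and its
reflection, it commutes with $e^{iuXQ}$ and $e^{iuXK}$. Apply the Lie
commutator formula in $G$ at each $x$, with $[Q,K]=2iP$. By dominated
convergence, $T$ commutes with $e^{iuX^2P}$. Conjugating $XQ$ by this
unitary shows that $T$ commutes with $e^{uX^2}XQ$.

On $\Hh_0^\perp\ne0$ the operator $XQ$ is injective. There $T$ commutes
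with the ratio $e^{uX^2}$, hence with all functions of $x$, and hence
with $W=(XQ+2)e^{-x}$. By \eqref{eq:liouville}, $g(L_0)$ is a
multiplication operator on $L^2(\R)$. It commutes with the operator
whose kernel $I(\cdot,\cdot,0)$ is strictly positive, so it is scalar.

Thus $M$ is a semifinite factor. By (2), $\tau(1)=\infty$ and there are
nonzero projections of arbitrarily small trace. The type is
$\mathrm{II}_\infty$.
\end{proof}

\section{Point fields}\label{sec:fields}

A \emph{primary field} of weight $d>0$, placed at $t=0$, is a continuous
sesquilinear form $O$ on $\F^\infty$ which satisfies
$\delta_u(O)=u^dO$ and commutes with every $e^{iuK}$ and with $\B_0$.

The operators $e^{-Q}$ and $e^{-K}$ are averages of $e^{iuQ}$ and
$e^{iuK}$ against a Schwartz function. Hence they are bounded for each
$\|\cdot\|_n$, and $O$ commutes with $e^{-\sigma K}$ for $\sigma>0$.
By Lemma~\ref{lem:semigroup}, there is a vector $\chi_\sigma\in\F$ with
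\[
 \langle\xi,\chi_\sigma\rangle=O(e^{-\sigma Q}\xi,\Omega)
 =O(e^{-K}e^{-\sigma Q}\xi,\Omega).
\]
It satisfies $u^{iP}\chi_\sigma=u^d\chi_{u\sigma}$. A family of primaries
is \emph{complete} if its vectors $\chi_\sigma$ are total in
$\Omega^\perp$.

The Wick primaries of \cite[Section 3.2]{Xu} form a complete family.
So do the nonconstant quasi-primary fields of a strongly local unitary
vertex operator algebra \cite{CKLW}. In both cases continuity follows
from polynomial energy bounds. Commutation with $\B_0$ holds because the
fields are limits, as forms on $\F^\infty$, of polynomials in fields
smeared inside $(-1,1)$.

Let $\T\supset\D$ be the space of continuous maps
$\psi:\R\to\F^\infty$ with $\|\psi(\cdot)\|_n\in\E$ for every $n$.
The dressed field of \cite{PW,K} is the form
\[
 O_R(\psi',\psi)=2^d\int X^{-d}\,O(\psi'(x),\psi(x))\,dx,
 \qquad\psi,\psi'\in\T.
\]

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
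For $\|\cdot\|_n$, the norm of $u^{iP}$ is at most $C(u+u^{-1})^n$.
Since $e^{-\sigma Q}=\delta_\sigma(e^{-Q})$, the corresponding norms of
$m^R_{X,Y,Z}(a)$ and $m^L_{X,Y,Z}(b)$ are at most
$Ce^{C(|x|+|y|+|z|)}$. Moreover,
\begin{equation}\label{eq:Idecay}
 I(x,y,z)\le C_Ne^{N(|y|+|z|-|x|)}\qquad\text{for every }N>0.
\end{equation}
Thus $R(\D)$ and $L(\D)$ preserve $\T$. In particular $e^{-\beta H_R}$
does, so the regularized field is a form on $\T$.
The defining properties of $O$ give
$X^{-d}O\,m^L_{X,Y,Z}(b)=m^L_{X,Y,Z}(b)\,Y^{-d}O$ as forms.
By Fubini's theorem,
\begin{equation}\label{eq:fieldcommute}
 O_R(\psi',L(\Phi)\psi)=O_R(L(\Phi)^*\psi',\psi).
\end{equation}

For $f,f'\in\E$, the kernel of $R_z(1)$ gives
$O_R(\widehat f(\sR)^*\psi,f'\otimes\Omega)
=\langle\psi,\eta_{f,f'}\rangle$, where
\[
 \eta_{f,f'}(x)=2^d\iint I(x,y,z)f(z)f'(y)\,X^dY^{-2d}\chi_{Z/Y}\,dy\,dz.
\]
This lies in $\Hh$ by \eqref{eq:Idecay}. Put
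$\eta=\eta_{f_\beta,f_{\beta'}}$. For $\Phi\in\D$ we have
$e^{-\beta'H_R}\Phi=L(\Phi)\xi_{\beta'}$, so \eqref{eq:fieldcommute}
yields
\[
 O_R(e^{-\beta H_R}\psi,e^{-\beta'H_R}\Phi)
 =\langle\psi,L(\Phi)\eta\rangle\qquad(\psi\in\T).
\]
As an element of $L^2(M,\tau)$, the vector $\eta$ is a closed operator
affiliated with $M$, and it sends $\Phi\in\D$ to $L(\Phi)\eta$.
It thus represents the regularized field on $\D$.

Let $N$ be generated by $\Cc$ and these operators for a complete family.
By \eqref{eq:fieldcommute},
\[
 e^{-\beta H_R-\beta'H_L}\eta_{f,f'}
 =\widehat f(\sR)\widehat{f'}(\sR_L)\eta\in L^2(N).
\]
Since $L^2(N)$ reduces both Hamiltonians, it contains every
$\eta_{f,f'}$. Let $\psi\perp L^2(N)$, and concentrate $f,f'$ at points
$z,y$. Writing $\sigma=Z/Y$ and $p=2/(YZ)$, we obtain
\[
 \int e^{-pX}e^{-2(\sigma+1/\sigma)/X}X^d
      \langle\psi(x),\chi_\sigma\rangle\,dx=0\qquad(p,\sigma>0).
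\]
This is a Laplace transform in $X$. Hence
$\langle\psi(x),\chi_\sigma\rangle=0$ almost everywhere for each
$\sigma$. Completeness gives $\psi\in\Hh_0\subset L^2(N)$, so $\psi=0$
and $N=M$.

For free bosons with weights above one half, the bounded generators of
\cite{Xu} are strong limits of regularized Wick polynomials with a
global-energy cutoff \cite[Section 6.5]{Xu}. By dominated convergence
their matrix elements on $\D$ are the ones above. A closed operator
which agrees with a bounded operator on a dense subspace equals it.
So the two constructions have the same generators.
\end{proof}

\section{Short distances in normal states}

In this section $B(\Hh)$ acts on a Hilbert space $\widehat\Hh$ by a
unital representation which need not be normal. We omit the
representation from the notation; functions of unbounded operators are
always formed in $B(\Hh)$ first. A vector $\eta\in\widehat\Hh$ is called
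\emph{normal} if its vector functional is normal on $M$.

A normal vector lies in the closure of $(1+A_R)^{-1}\widehat\Hh$.
The operators $k_R(1+A_R)^{-1}$ and $W^{1/2}(1+A_R)^{-1}$ are bounded.
Hence $T_u\eta$ is continuous in $u$, and $e^{-\eps W}\eta\to\eta$ as
$\eps\downarrow0$.

\subsection{Small triangles}
For $c\in B(\F)$, let $\pi_\eps(c)\in B(\Hh)$ be multiplication by
$\delta_{\eps/X}(c)$. Then
\begin{equation}\label{eq:pi}
 T_u\pi_\eps(c)T_u^*=\pi_{\eps e^{-u}}(c),\qquad
 \pi_\eps(e^{iuQ})=e^{iu\eps q_R}.
\end{equation}
Let $\nu_z$ be the probability measure
$e^{-4\cosh(t/2)/Z}\,dt/(2\zeta_0(z))$. Substituting $t=x-y$ in
\eqref{eq:triangle} and using \eqref{eq:Isplit} gives
\begin{equation}\label{eq:crossed}
 R_z(a)=\zeta_0(z)\int e^{-\eps(t)e^{-t/2}W}\,
 \pi_{\eps(t)}(a^{[-\varphi(t)]})\,
 e^{-\eps(t)e^{t/2}W}\,T_{-t}\,d\nu_z(t),
\end{equation}
where $\eps(t)=X^2\kappa=Z/(1+e^{-t})$ and
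$\varphi(t)=2\arctan e^{-t/2}$. The factor before $T_{-t}$ is bounded
and norm continuous in $t$. After multiplication on the right by
$(1+A_R)^{-1}$, the integral converges in norm. Therefore
\eqref{eq:crossed} also holds on normal vectors of $\widehat\Hh$.

For $a\in\A_0$ and $Z=2\eps$, put
$\widehat a_\eps=\zeta_0(z)^{-1}R_z(a^{[\pi/2]})$. This is a bounded
family in $M$.

\begin{lemma}\label{lem:short}
Let $\eta$ be normal and $a\in\A_0$. As $\eps\downarrow0$,
\begin{equation}\label{eq:short}
 \|\widehat a_\eps\eta-e^{-\eps W}\pi_\eps(a)\eta\|\longrightarrow0.
\end{equation}
If $c$ is smooth and belongs to $\delta_u(\A)$ for some $u>0$, then
$\langle\eta,\pi_\eps(c)\eta\rangle\to\omega(c)\|\eta\|^2$.
\end{lemma}
\begin{proof}
In formula \eqref{eq:crossed} for $\widehat a_\eps$, the factor before
$T_{-t}$ equals $e^{-\eps W}\pi_\eps(a)e^{-\eps W}$ at $t=0$. Changing
$\eps$ conjugates this factor by some $T_u$, so its modulus of continuity
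at $t=0$ does not depend on $\eps$. The measures $\nu_z$ concentrate at
zero, which proves \eqref{eq:short}.

Apply \eqref{eq:short} first on $\Hh$ itself. With \eqref{eq:shrink}, it
shows that $\widehat a_\eps\to\omega(a)1$ ultraweakly in $M$. Normality
of $\eta$ and a second use of \eqref{eq:short} give the last assertion
for $c\in\A_0$. The general case follows by rescaling $\eps$ and by the
norm approximation in Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Vectors of zero momentum}
Let $\Pi$ be the projection of $\widehat\Hh$ onto the vectors fixed by
$e^{-W}$. It belongs to the weak closure of the represented $B(\Hh)$.
A bounded Borel function $g$ of $(q_R,e^{-x})$ which is continuous at
the origin acts on $\Pi\widehat\Hh$ as $g(0,0)$. Indeed, for every
$\gamma>0$ there is a constant $C$ with
$|g-g(0,0)|^2\le\gamma+C(1-e^{-W})$. In particular, $\Pi$ commutes with
every $T_u$.

\begin{lemma}\label{lem:ground}
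Let $\eta=\Pi\eta$ be normal, and let $a\in\A_0$ satisfy $\omega(a)=0$.
Then $\Pi\pi_\eps(a)\eta\to0$ and $\Pi\widehat a_\eps\eta\to0$ as
$\eps\downarrow0$.
\end{lemma}
\begin{proof}
Put $c=n^{-1}\sum_{j=1}^ne^{ijQ}ae^{-ijQ}$. By (b), this is a smooth
element of $\delta_{n+1}(\A)$. The unitaries $e^{iuq_R}$ act trivially
on $\Pi\widehat\Hh$, so \eqref{eq:pi} gives
$\Pi\pi_\eps(a)\eta=\Pi\pi_\eps(c)\eta$. Lemma~\ref{lem:short}, applied
to $c^*c$, gives
\[
 \limsup_{\eps\downarrow0}\|\Pi\pi_\eps(a)\eta\|\le\|c\Omega\|\,\|\eta\|.
\]
As $n\to\infty$, $c\Omega\to0$ by the mean ergodic theorem.
The second limit follows from \eqref{eq:short}.
\end{proof}

\section{Nonhyperfiniteness and fullness}

\subsection{Maximal injectivity}

\begin{theorem}\label{thm:maximal}
If $N$ is injective and $\Cc\subset N\subset M$, then $N=\Cc$.
\end{theorem}

Compress $B(\Hh)$ to $L^2(N)$ and apply a conditional expectation from
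$B(L^2(N))$ onto $N$. This gives a conditional expectation
$\mathsf E:B(\Hh)\to N$ extending $\mathsf E_N$. Let $\eta$ be the GNS
vector of the positive functional
$\phi=\langle\xi_1,\mathsf E(\cdot)\xi_1\rangle$ on $B(\Hh)$.
On $M$ we have $\phi=\tau(e^{-2H_R}\,\cdot\,)$, so $\eta$ is normal.
Bimodularity of $\mathsf E$ gives
\begin{equation}\label{eq:central}
 \langle\eta,gT\eta\rangle=\langle\eta,Tg\eta\rangle\qquad(g\in\Cc)
\end{equation}
for $T\in B(\Hh)$, and hence for $T$ in its weak closure on
$\widehat\Hh$.

\begin{proofclaim}[Vanishing momentum]\label{clm:zero}
We have $N\eta\subset\Pi\widehat\Hh$.
\end{proofclaim}
\begin{proof}
Let $e=\ind_{[0,n]}(A_R)$ and $C=e(1-e^{-W})e$. Under
\eqref{eq:liouville}, $C$ is a compact operator tensored with the
identity. This follows from Rellich's theorem, since the potential
confines at $-\infty$ and $1-e^{-2e^{-x}}$ vanishes at $+\infty$.
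Partition $[0,n]$ into intervals with spectral projections $e_j$.
By \eqref{eq:central},
\[
 \phi(C)=\sum_j\phi(e_jCe_j)\le\phi(1)\max_j\|e_jCe_j\|.
\]
The spectrum of $L_0$ is continuous, so the right side tends to zero
with the mesh. Letting $n\to\infty$ gives $\phi(1-e^{-W})=0$.
Since $\phi$ is faithful on $N$, we get $\mathsf E(1-e^{-W})=0$.
Therefore $\phi(T^*(1-e^{-W})T)=0$ for all $T\in N$.
\end{proof}

\begin{proofclaim}[Propagation to all scales]\label{clm:scales}
If $a\in\A_0$ and $\omega(a)=0$, then $\Pi\pi_\eps(a)\eta=0$ for every
$\eps>0$.
\end{proofclaim}
\begin{proof}
By the Feynman--Kac formula, the kernel of $e^{-vk^2/2}-e^{-vL_0}$ lies
between zero and the free heat kernel. It decreases to zero when both
arguments are translated to $+\infty$. Young's inequality gives
$\|(e^{-vk^2/2}-e^{-vL_0})\ind_{[n,\infty)}\|\to0$ for $v>0$.
As $\eta=\Pi\eta$, it follows from \eqref{eq:liouville} that
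$g(k_R^2/2)\eta=g(A_R)\eta$ for decaying exponentials $g$. By uniform
approximation this holds for $g\in C_0[0,\infty)$. Since $\eta$ is
normal, an approximate unit extends it to bounded continuous $g$.
With $p_\pm=\ind_{(0,\infty)}(\pm k_R)$, we conclude that
\[
 T_{-u}\eta=p_+e^{-iu\sR}\eta+p_-e^{iu\sR}\eta.
\]
Put $C_\pm=\Pi\pi_\eps(a)p_\pm$. By \eqref{eq:pi} and \eqref{eq:central},
\begin{align*}
 \|\Pi\pi_{\eps e^{-u}}(a)\eta\|^2&=\|\Pi\pi_\eps(a)T_{-u}\eta\|^2\\
 &=\|C_+\eta\|^2+\|C_-\eta\|^2
   +2\operatorname{Re}\langle C_+\eta,C_-e^{2iu\sR}\eta\rangle.
\end{align*}
Let $u\to\infty$. The left side tends to zero by Lemma~\ref{lem:ground}.
The last term tends to zero because $\eta$ is normal and $\sR$ has
absolutely continuous spectrum. Hence $C_+\eta=C_-\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $a\in\A_0$ with $\omega(a)=0$. Claim~\ref{clm:scales} and
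\eqref{eq:pi} give $\Pi\pi_\eps(a^{[w]})T_{-t}\eta=0$ for all
$\eps,w,t$. By \eqref{eq:crossed}, $\Pi R_z(a)\eta=0$.
For $T\in N$, Claim~\ref{clm:zero} now gives
\[
 \langle T\xi_1,R_z(a)\xi_1\rangle=\langle T\eta,R_z(a)\eta\rangle=0.
\]
So $L^2(N)=\overline{N\xi_1}$ is orthogonal to the vectors
$R(f\otimes a\Omega)\xi_1=e^{-H_L}(f\otimes a\Omega)$. These are total
in $\Hh_0^\perp$. Thus $L^2(N)=\Hh_0$ and $N=\Cc$.
\end{proof}

Since $M\ne\Cc$, the factor $M$ is not injective. Each nonzero corner
satisfies $pMp\mathbin{\bar\otimes}B(\ell^2)\cong M$, so it is not
injective either. This proves Theorem~\ref{thm:main}(4).

\subsection{Central sequences}

\begin{theorem}\label{thm:full}
If $H_m\ge\gamma>0$ on $\Omega^\perp$, then $M$ is full.
\end{theorem}

Suppose not. Then a finite corner of $M$ has property $\Gamma$
\cite{Co}, so it has a central sequence of unitaries of trace zero.
Amplifying gives unitaries $u_n\in M$ such that $u_n\to0$ weakly and
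$[u_n,T]\to0$ strongly for all $T\in M$. Let $\widehat\Hh$ be a Hilbert
space ultrapower of $\Hh$, with the diagonal action of $B(\Hh)$.
The isometry $V\psi=(u_n\psi)_n$ intertwines both $M_R$ and $M_L$.
Call a vector of $\widehat\Hh$ \emph{remote} if it is fixed by $e^{-W}$
and by $e^{-W_L}$.

\begin{proofclaim}[Infinite length]\label{clm:remote}
For $\xi\in\Hh_0$, the vector $V\xi$ is remote.
\end{proofclaim}
\begin{proof}
We may assume that $\xi=e\xi$, where $e=\ind_{[0,l]}(A_R)$. Put
$\psi_n=eu_n\xi$. Then $\psi_n-u_n\xi\to0$, both energies of $\psi_n$
are at most $l$, and
\[
 (A_R-A_L)\psi_n=e[A_Re,u_n]\xi\longrightarrow0.
\]
By Lemma~\ref{lem:virial}, $q_R^{1/2}\psi_n\to0$ and
$q_L^{1/2}\psi_n\to0$. On $\Hh_0^\perp$ we have
$q_R+q_L=2H_m/X\ge2\gamma/X$ as forms. Thus the $\Hh_0^\perp$ component
of $\ind_{\{x\le v\}}\psi_n$ tends to zero for every $v$. So does the
$\Hh_0$ component, because $\psi_n\to0$ weakly and
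$\ind_{\{x\le v\}}e$ is compact on $\Hh_0$. Hence $V\xi$ is fixed by
$e^{-q_R}$, $e^{-q_L}$ and $e^{-2e^{-x}}$.
\end{proof}

\begin{proofclaim}[Action of the left boundary]\label{clm:left}
For $\xi\in\Hh_0$ and $b\in\B_0$, we have
$L_z(b)V\xi\in\Pi\widehat\Hh$.
\end{proofclaim}
\begin{proof}
Let $\pi_L(c)$ be multiplication by $\delta_X(c)$, so that
$\pi_L(e^{iuK})=e^{iuq_L}$. The reflection of \eqref{eq:crossed} applies
to $V\xi$, and the unitaries $e^{iuk_L}$ preserve remote vectors.
It therefore suffices to prove that
$\pi_L(e^{-\sigma K}c)\eta\in\Pi\widehat\Hh$ for remote $\eta$, smooth
$c$ and $\sigma>0$.

Let $p_\sigma(u)=\sigma/(\pi(\sigma^2+u^2))$, so that
$e^{-\sigma K}=\int p_\sigma(u)e^{iuK}\,du$. Put
\[
 c'=\int p_\sigma(u)\,e^{iuK}ce^{-iuK}\,du.
\]
Then $\|(e^{-\sigma K}c-c')\ind_{[0,\eps]}(K)\|\to0$ as
$\eps\downarrow0$. Since $\ind_{[0,\eps]}(q_L)\eta=\eta$, we get
$\pi_L(e^{-\sigma K}c)\eta=\pi_L(c')\eta$.

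By dominated convergence, $g\mapsto U(g)c'U(g)^*$ is norm continuous.
The Poisson integral for $e^{-\eps Q}$ then gives
$\|[e^{-\eps Q},c']\|\to0$. Now $e^{-q_R}$ is multiplication by
$\delta_X(e^{-Q/X^2})$. Hence
$\|[e^{-W},\pi_L(c')]\ind_{\{x>v\}}\|\to0$ as $v\to\infty$.
Since $\ind_{\{x>v\}}\eta=\eta$ for every $v$, the vector
$\pi_L(c')\eta$ is fixed by $e^{-W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The vectors $L(\Phi)\xi_\beta=e^{-\beta H_R}\Phi$ are dense in $\Hh$.
Claim~\ref{clm:left} therefore gives $V\Hh\subset\Pi\widehat\Hh$.
Choose $0\ne a\in\A_0$ with $\omega(a)=0$, and $0\ne\xi\in\Hh_0$.
By Lemma~\ref{lem:ground},
\[
 \|\widehat a_\eps\xi\|=\|\Pi\widehat a_\eps V\xi\|\longrightarrow0.
\]
But \eqref{eq:short}, applied on $\Hh$, gives
$\|\widehat a_\eps\xi\|\to\|e^{-Q}a\Omega\|\,\|\xi\|>0$.
This contradiction proves the theorem and completes the proof of
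Theorem~\ref{thm:main}.
\end{proof}

\end{document}
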